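# Open string amplitudes of the closed topological vertex with six arbitrary legs, and of arbitrary toric webs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takasaki and Nakatsu computed the open string amplitudes of the closed topological vertex with partitions on two parallel legs. We give a closed formula with arbitrary partitions on all six legs. For an arbitrary web, we then express all open amplitudes through $q$-shifts of the closed partition function, and prove $q$-difference equations for every configuration of partitions. We also prove a bilinear equation for the closed partition function, which determines it for every tree. For webs with loops, these statements concern amplitudes summed over fermion fluxes.

## 1. Previous results and what is new

The amplitudes of strip geometries are known for all boundary conditions [IK]. For the closed topological vertex, Takasaki and Nakatsu [TN] found a formula when two parallel legs carry partitions. They derived $q$-difference equations when only one leg does (see also [TN2]). They left two problems open: other configurations of partitions, and the longer trees of [KLM], where their method does not reach even the closed partition function.

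The closest further results known to me are the following.

* Other special boundary conditions for the closed vertex, its refinement, and its Hanany–Witten relation to a strip are studied in [CPT, CS]. I know of no closed formula with six arbitrary legs.
* The free-fermion description of the vertex proposed in [ADKMV] was proved in [WYZ1], and it survives gluing [DZ]. For webs consisting of one loop, the sectors with flux through the loop were identified with shifted amplitudes in [WYZ2].
* Guo and Zhang [GZ] used Ward identities of the vertex to obtain an explicit quantum curve for local toric weak del Pezzo surfaces. They treat one brane, at a special value of the flux parameter.
* Bershtein, Gavrylenko and Marshakov [BGM] conjectured that flux-summed partition functions solve $q$-difference equations of Hirota type for every toric diagram. Proofs exist for special gauge-theory geometries, for example [BS, Ga]. A general approach is proposed in [Se].

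This paper proves four results.

1. **Theorem 1** is a finite formula for all six legs. Theorem 1 of [TN] is its one-term case.
2. **Theorem 2** computes every open amplitude of every web from the closed partition function.
3. **Theorem 3** gives $q$-difference equations for every web, with arbitrary partitions on the other legs and an explicit bound on the Newton polygon.
4. **Theorem 4** gives explicit Hirota equations for every web. They determine the closed partition function of every tree.

Theorems 2–4 rest on an explicit identification of all charge sectors of the fermionic state of a web, including those with charge on the legs. For general trees we obtain a recursion, not a product formula. The bound in Theorem 3 is not claimed to be optimal, and in the special situation of [GZ] their operator is smaller. We do not translate Theorem 4 into the cluster variables of [BGM].

## 2. Statements

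We work over $\mathbb K=\mathbb C(q^{1/6})$. Write $\lambda'$ for the conjugate of a partition $\lambda$, and $\kappa(\lambda)=\sum_i\lambda_i(\lambda_i-2i+1)$. In plethystic notation, put
$$X_\lambda=\sum_{i\ge1}q^{i-1/2-\lambda_i},\qquad X=X_\emptyset,\qquad \sigma_\lambda=s_\lambda[X],$$
$$\Omega[A]=\exp\sum_{k\ge1}\frac{p_k[A]}k,\qquad S_{\lambda,\mu}[A,B]=\sum_\eta s_{\lambda/\eta}[A]\,s_{\mu/\eta}[B].$$
We use the identities $s_{\lambda/\mu}[-A]=(-1)^{|\lambda|-|\mu|}s_{\lambda'/\mu'}[A]$ and $\sigma_{\lambda'}=q^{\kappa(\lambda)/2}\sigma_\lambda$ from [Mac].

In the convention of [TN], the topological vertex [AKMV] is
$$C_{\lambda\mu\nu}=q^{\kappa(\mu)/2}\sigma_{\nu'}\,S_{\lambda',\mu}[X_\nu,X_{\nu'}].$$
It is cyclically symmetric [ORV]. The Nekrasov factor has the standard form
$$\mathcal N_{\lambda,\mu}(Q):=\Omega[-Q(X_\lambda X_\mu-X^2)]=\prod_{(i,j)\in\lambda}(1-Qq^{i+j-1-\lambda_i-\mu_j})\prod_{(i,j)\in\mu'}(1-Qq^{\mu'_i+\lambda'_j-i-j+1}).$$

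### 2.1 The closed topological vertex

Here and in Section 3, subscripts label partitions rather than their parts. The six-leg amplitude is
$$Z=\sum_{\alpha_1,\alpha_2,\alpha_3}C_{\alpha_1\alpha_2\alpha_3}\prod_{i=1}^3(-Q_i)^{|\alpha_i|}C_{\alpha_i'\lambda_i\mu_i}.\tag{1}$$
The legs carrying $\mu_i$ and $\lambda_{i+1}$ are parallel (indices mod 3). The partitions $\beta_1,\beta_2$ of [TN] are our $\mu_1,\lambda_2$. Let $Z_\emptyset$ be the amplitude with all legs empty.

**Theorem 1.** (a) Put $Y=X_{\lambda_2'}$ and $\bar Y=X_{\lambda_2}$. Then
$$\begin{aligned}
Z={}&(-Q_1Q_2Q_3)^{|\lambda_2|}(-Q_2)^{-|\lambda_3|}\,q^{(\kappa(\lambda_1)+\kappa(\lambda_2)+\kappa(\mu_3))/2}\,\Omega[Q_1Q_2X_{\mu_1}Y]\\
&\times\sum_{\nu_1\subset\lambda_1,\ \nu_2\subset\mu_2,\ \nu_3\subset\mu_3,\ \nu_4\subset\lambda_3}(-Q_2)^{|\nu_2|}\,\sigma_{\nu_1}\sigma_{\nu_2}\sigma_{\nu_3}\sigma_{\nu_4}\\
&\qquad\times s_{\lambda_1/\nu_1}[Q_1Q_2Y]\;s_{\mu_2'/\nu_2'}[\bar Y]\;s_{\mu_3/\nu_3}[Q_2Y]\;s_{\lambda_3/\nu_4}[-\bar Y]\\
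&\qquad\times\Omega\Big[\sum_{i<j}B_iA_j\Big]\;S_{\mu_1',\lambda_2'}\Big[\sum_iA_i,\sum_iB_i\Big],
\end{aligned}\tag{2}$$
where
$$(A_1,\dots,A_4)=\big(X_{\nu_1},\,-Q_1X_{\nu_2'},\,Q_1Q_3X_{\nu_3},\,-Q_1Q_2Q_3X_{\nu_4'}\big),$$
$$(B_1,\dots,B_4)=\Big(X_{\nu_1'},\,-\frac{X_{\nu_2}}{Q_1},\,\frac{X_{\nu_3'}}{Q_1Q_3},\,-\frac{X_{\nu_4}}{Q_1Q_2Q_3}\Big).$$

(b) The product
$$\frac Z{Z_\emptyset}\prod_{i=1}^3\mathcal N_{\mu_i,\lambda'_{i+1}}(Q_iQ_{i+1})$$
is a polynomial in $Q_1,Q_2,Q_3$, of degree at most $\sum_i(|\lambda_i|+|\mu_i|)$ in each variable.

### 2.2 Arbitrary webs

A *web* is a connected trivalent graph embedded in a disc, with $n\ge3$ legs ending on the boundary and numbered anticlockwise. "Edge" means internal edge, and legs count as half-edges. For a half-edge $h$, let $h^-$ be the preceding half-edge at its vertex in anticlockwise order. If $h$ lies on an edge, let $\bar h$ be the other half.

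Each half-edge carries a vector $u_h\in\mathbb Z^2$, subject to three conditions:

* the three vectors at each vertex sum to zero, and $u_{h^-}\wedge u_h=1$;
* $u_{\bar h}=-u_h$;
* the edges can be given positive lengths such that, along each oriented cycle, the sum of length times vector is zero.

This includes the webs of smooth semi-projective toric Calabi–Yau threefolds and all the trees of [KLM].

Choose one half $h$ of each edge $e$. Define the framing $f_e$ by $u_{h^-}+u_{\bar h^-}=-f_eu_h$, and put $\hat Q_e=(-1)^{f_e+1}Q_e$. The amplitude $Z_{\boldsymbol\lambda}(Q)$, with $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^n)$ on the legs, is defined as in [TN]. One places $\alpha$ on $h$ and $\alpha'$ on $\bar h$ with weight $\hat Q_e^{|\alpha|}q^{-f_e\kappa(\alpha)/2}$, multiplies by the vertex weights, and sums.

A *flow* is a family of integers $j_h$ with $j_{\bar h}=-j_h$ and zero sum at each vertex. Its values on the legs form its *boundary*, an element of $\Lambda=\{s\in\mathbb Z^n:\sum s_a=0\}$. For an edge $e$ with chosen half $h$, and for a leg $a$, put $j_e=j_h$ and
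$$\ell_e(j)=-f_ej_h-j_{h^-}-j_{\bar h^-},\qquad \ell_a(j)=-j_{a^-},\qquad\varphi(j)=\frac16\Big(\sum_ej_e^2\ell_e+\sum_aj_a^2\ell_a\Big).$$
With indeterminates $z_e$, define for $s\in\Lambda$
$$\tau_{\boldsymbol\lambda}(s)=\sum_{j\text{ with boundary }s}q^{\varphi(j)+\sum_a\ell_a(j)|\lambda^a|}\prod_ez_e^{j_e}\hat Q_e^{\,j_e^2/2}\cdot Z_{\boldsymbol\lambda}\big((q^{\ell_e(j)}Q_e)_e\big).\tag{3}$$
**For a tree this sum has one term, and $\tau_{\boldsymbol\lambda}(0)=Z_{\boldsymbol\lambda}$.** In general, $Z_{\boldsymbol\lambda}$ is the $z^0$ coefficient of $\tau_{\boldsymbol\lambda}(0)$.

In (3) we impose the usual relations among Kähler parameters: $\prod Q_e^{\,p\wedge u_h}=1$ along each oriented cycle, for all $p\in\mathbb Z^2$. Precisely, we identify two monomials in the $Q_e^{1/2}$ if a positive power of their ratio is a product of such relations. We then complete the monoid algebra over $\mathbb K(z)$ using the grading by edge lengths. The result is an integral domain $\mathcal R$.

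Write $\tau(s)$ when all legs are empty. It is nonzero, since different flows have different $z$-monomials. Write $\tau^a_k(s)$ when leg $a$ carries the one-row partition $(k)$ and the others are empty, with $\tau^a_k=0$ for $k<0$. Let $\mathbf e_a$ be the unit vectors of $\mathbb Z^n$, and put
$$y^a_k(s)=\frac{\tau^a_k(s)}{\tau(s)},\qquad m(p)=(p\wedge u_1,\dots,p\wedge u_n)\in\Lambda .$$

**Theorem 2.** (a) Let $N_a$ be the length of $\lambda^a$. Then $\tau_{\boldsymbol\lambda}(0)=\tau(0)\det M$. The rows of $M$ are the pairs $(b,i)$ with $1\le i\le N_b$, its columns $(a,k)$ run over the same set, and
$$M_{(b,i),(a,k)}=\epsilon\,\frac{\tau^b_{\lambda^b_i-i-t_b}(t+\mathbf e_b)}{\tau(t+\mathbf e_a)},\qquad t=-k\mathbf e_a+(k-1)\mathbf e_{a+1}.$$
Here $\mathbf e_{n+1}=\mathbf e_1$, and $\epsilon$ equals $(-1)^k$, $1$ or $(-1)^{k-1}$ according as $b<a$, $b=a$ or $b>a$.

(b) For $k\ge1$ and distinct legs $a,b,c$,
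$$y^a_k(s+m(u_a))=q^k\,y^a_k(s),\tag{4}$$
$$y^a_k(s+\mathbf e_c-\mathbf e_b)-y^a_k(s)=\pm\frac{\tau(s+\mathbf e_a-\mathbf e_b)\,\tau(s+\mathbf e_c-\mathbf e_a)}{\tau(s)\,\tau(s+\mathbf e_c-\mathbf e_b)}\;y^a_{k-1}(s+\mathbf e_a-\mathbf e_b).\tag{5}$$
The sign is $+$ exactly when $a,b,c$ are in anticlockwise order.

Since $m(u_a)_a=0$, we can join $s$ to $s+m(u_a)$ by steps $\mathbf e_c-\mathbf e_b$ with $b,c\ne a$. Summing (5) along this path expresses $(q^k-1)y^a_k(s)$ through $y^a_{k-1}$, and $y^a_0=1$. **Thus every $\tau_{\boldsymbol\lambda}(0)$ is an explicit Laurent polynomial over $\mathbb K$ in finitely many closed partition functions $\tau(s)$.**

Let $\Delta$ be a convex lattice polygon containing $0$ whose primitive boundary vectors, traversed anticlockwise, are $u_1,\dots,u_n$ in some order. For a toric threefold it is the toric diagram rotated by a right angle. Write $|\Delta|$ for its area.

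**Theorem 3.** Fix a leg $a$ and arbitrary partitions on the other legs. Put
$$\Psi(x)=\sum_{k\ge0}\tau_{\boldsymbol\lambda}(0)\big|_{\lambda^a=(k)}\,x^k.$$
Let $N\ge1$ be an integer with
$$(N^2-2N)|\Delta|+\frac{Nn}2>\sum_{b\ne a}\operatorname{length}(\lambda^b).$$
Then there are $c_p\in\mathcal R$, not all zero, such that
$$\sum_{p\in N\Delta\cap\mathbb Z^2}c_p\;x^{-p\wedge u_a}\;\Psi\big(q^{\,p\wedge u_{a^-}}x\big)=0.$$
The same holds for columns $\lambda^a=(1^k)$, with the lengths of the conjugate partitions in the hypothesis and $q^{-p\wedge u_{a^-}}$ in the equation.

If the other legs are empty, $N=2$ works for every web. For the closed vertex the left side of the hypothesis is $2N^2-N$, and $N=1$ gives the Newton polygon found in [TN].

**Theorem 4.** (a) For every web, all legs $a<b<c<d$, and all $t\in\mathbb Z^n$ with $\sum t_i=-2$,
$$\tau_{ac}\,\tau_{bd}=\tau_{ab}\,\tau_{cd}+\tau_{ad}\,\tau_{bc},\qquad\text{where }\tau_{ab}:=\tau(t+\mathbf e_a+\mathbf e_b).\tag{6}$$

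(b) For a tree, the closed partition function is the only series in $\mathbb K[[Q]]$ with constant term 1 whose substitution in (3) satisfies all the equations (6).

For example, the conifold has $Z=\Omega[-QX^2]$, and (6) with $t=-\mathbf e_2-\mathbf e_4$ reads $Z(q^2Q)Z(Q)=(1-qQ)Z(qQ)^2$.

## 3. Proof of Theorem 1

The argument is an operator form of a Hanany–Witten move (compare [CS]), applied to a leg that carries a partition.

Let $|\lambda\rangle$ be the orthonormal Schur basis, $L$ the degree operator, and $J_k$ the Heisenberg generators. Put $\Gamma_\pm[A]=\exp\sum_{k\ge1}p_k[A]J_{\pm k}/k$. We use the standard rules
$$\langle\lambda|\Gamma_-[A]|\mu\rangle=\langle\mu|\Gamma_+[A]|\lambda\rangle=s_{\lambda/\mu}[A],$$
$$\Gamma_+[B]\Gamma_-[A]=\Omega[AB]\,\Gamma_-[A]\Gamma_+[B],\qquad Q^L\Gamma_\pm[A]=\Gamma_\pm[Q^{\mp1}A]Q^L.$$
Set $G_\nu=\Gamma_-[X_\nu]\Gamma_+[X_{\nu'}]$ and $\bar G_\nu=\Gamma_-[-X_\nu]\Gamma_+[-X_{\nu'}]$. With $\epsilon=(-1)^{|\lambda|+|\mu|}$, the vertex has four forms:
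$$\frac{C_{\lambda\mu\nu}}{q^{\kappa(\mu)/2}\sigma_{\nu'}}=\langle\lambda'|G_\nu|\mu\rangle=\langle\mu|G_{\nu'}|\lambda'\rangle=\epsilon\langle\lambda|\bar G_\nu|\mu'\rangle=\epsilon\langle\mu'|\bar G_{\nu'}|\lambda\rangle.\tag{7}$$

**Step 1: sum over $\alpha_1,\alpha_2$.** Write $\alpha=\alpha_3$. Apply (7) to $C_{\alpha_1'\lambda_1\mu_1}$, $C_{\alpha_1\alpha_2\alpha}$, $C_{\mu_2\alpha_2'\lambda_2}$ and $C_{\lambda_3\mu_3\alpha'}$. This gives
$$\begin{aligned}Z={}&q^{(\kappa(\lambda_1)+\kappa(\mu_3))/2}\sigma_{\mu_1'}\sigma_{\lambda_2'}\sum_\alpha(-Q_3)^{|\alpha|}\sigma_\alpha\sigma_{\alpha'}\\
&\times\langle\lambda_1|G_{\mu_1'}Q_1^L\bar G_\alpha Q_2^L\,\Gamma_-[Y]\Gamma_+[\bar Y]|\mu_2'\rangle\;\langle\lambda_3'|G_{\alpha'}|\mu_3\rangle.\end{aligned}$$

**Step 2: move $\Gamma_-[Y]$ to the far left.** It becomes $\Gamma_-[Q_1Q_2Y]$ and produces the scalar $\Omega[Q_1Q_2X_{\mu_1}Y]\,\Omega[-Q_2X_{\alpha'}Y]$. Absorb the second factor into the other matrix element by
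$$\Omega[-Q_2X_{\alpha'}Y]\,G_{\alpha'}=\Gamma_+[-Q_2Y]\,G_{\alpha'}\,\Gamma_+[Q_2Y].$$
Now expand the four boundary vectors:
$$\begin{aligned}
\langle\lambda_1|\Gamma_-[Q_1Q_2Y]&=\sum_{\nu_1}s_{\lambda_1/\nu_1}[Q_1Q_2Y]\,\langle\nu_1|,\\
Q_2^L\Gamma_+[\bar Y]|\mu_2'\rangle&=\sum_{\nu_2}Q_2^{|\nu_2|}s_{\mu_2'/\nu_2'}[\bar Y]\,|\nu_2'\rangle,\\
\Gamma_+[Q_2Y]|\mu_3\rangle&=\sum_{\nu_3}s_{\mu_3/\nu_3}[Q_2Y]\,|\nu_3\rangle,\\
\langle\lambda_3'|\Gamma_+[-Q_2Y]&=\sum_\gamma(-Q_2)^{|\gamma|-|\lambda_3|}s_{\gamma/\lambda_3}[Y]\,\langle\gamma'|.
\end{aligned}$$
Since $\Gamma_-[Y]=G_{\lambda_2'}\Gamma_+[-\bar Y]$, we also have
$$s_{\gamma/\lambda_3}[Y]=\sum_{\nu_4}\langle\gamma|G_{\lambda_2'}|\nu_4\rangle\, s_{\lambda_3/\nu_4}[-\bar Y].$$
All sums over the $\nu_i$ are finite.

**Step 3: rotate the vertices.** Write $Q_1^L=\sum_\beta Q_1^{|\beta|}|\beta\rangle\langle\beta|$. For fixed $\nu_i$, it remains to sum the product of the four left sides below over $\beta,\alpha,\gamma$, with weight $Q_1^{|\beta|}(-Q_3)^{|\alpha|}(-Q_2)^{|\gamma|}$:
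$$\begin{aligned}
\sigma_{\mu_1'}\langle\nu_1|G_{\mu_1'}|\beta\rangle&=\sigma_{\nu_1}q^{-\kappa(\beta)/2}\langle\mu_1'|G_{\nu_1}|\beta'\rangle,\\
\sigma_{\alpha'}\langle\beta|\bar G_\alpha|\nu_2'\rangle&=(-1)^{|\nu_2|+|\alpha|}\sigma_{\nu_2}q^{\kappa(\beta)/2}\langle\beta'|\bar G_{\nu_2'}|\alpha\rangle,\\
\sigma_\alpha\langle\gamma'|G_{\alpha'}|\nu_3\rangle&=\sigma_{\nu_3}q^{\kappa(\gamma)/2}\langle\alpha|G_{\nu_3}|\gamma\rangle,\\
\sigma_{\lambda_2'}\langle\gamma|G_{\lambda_2'}|\nu_4\rangle&=(-1)^{|\gamma|+|\lambda_2|}\sigma_{\nu_4}q^{(\kappa(\lambda_2)-\kappa(\gamma))/2}\langle\gamma|\bar G_{\nu_4'}|\lambda_2'\rangle.
\end{aligned}$$
By (7), these four identities are the cyclic symmetries
$$C_{\beta'\nu_1\mu_1}=C_{\mu_1\beta'\nu_1},\quad C_{\beta\nu_2\alpha}=C_{\alpha\beta\nu_2},\quad C_{\gamma\nu_3\alpha'}=C_{\alpha'\gamma\nu_3},\quad C_{\nu_4'\gamma\lambda_2}=C_{\gamma\lambda_2\nu_4'}.$$
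The factors involving $\kappa(\beta)$ and $\kappa(\gamma)$ cancel, so the sum equals
$$(-1)^{|\nu_2|+|\lambda_2|}q^{\kappa(\lambda_2)/2}\,\sigma_{\nu_1}\sigma_{\nu_2}\sigma_{\nu_3}\sigma_{\nu_4}\,\langle\mu_1'|G_{\nu_1}Q_1^L\bar G_{\nu_2'}Q_3^LG_{\nu_3}Q_2^L\bar G_{\nu_4'}|\lambda_2'\rangle.$$
When all $\nu_i$ are empty, this is the operator expression of [TN]. In general, move the $Q_i^L$ to the right and normal order. The matrix element becomes
$$(Q_1Q_2Q_3)^{|\lambda_2|}\,\Omega\Big[\sum_{i<j}B_iA_j\Big]\,S_{\mu_1',\lambda_2'}\Big[\sum_i A_i,\sum_i B_i\Big].$$
This proves (a).

**Step 4: polynomiality.** Dividing (2) by $Z_\emptyset$ replaces its two $\Omega$-factors by
$$\frac{\mathcal N_{\nu_1',\nu_2'}(Q_1)\,\mathcal N_{\nu_2,\nu_3}(Q_3)\,\mathcal N_{\nu_3',\nu_4'}(Q_2)\,\mathcal N_{\nu_1',\nu_4'}(Q_1Q_2Q_3)}{\mathcal N_{\mu_1,\lambda_2'}(Q_1Q_2)\,\mathcal N_{\nu_1',\nu_3}(Q_1Q_3)\,\mathcal N_{\nu_2,\nu_4'}(Q_2Q_3)}.\tag{8}$$
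So $Z/Z_\emptyset$ is rational, with poles only along $Q_i=0$ and $Q_iQ_j\in q^{\mathbb Z}$. Its poles along $Q_1Q_2\in q^{\mathbb Z}$ are cancelled by $\mathcal N_{\mu_1,\lambda_2'}(Q_1Q_2)$. By the cyclic symmetry of (1), the analogous statement holds for the other two pairs. The product in (b) is therefore a Laurent polynomial. It is also a power series, hence a polynomial.

Expression (8) has degree 0 in $Q_3$, so $Z/Z_\emptyset$ has degree at most $|\mu_1|+|\lambda_2|$ in $Q_3$. The Nekrasov factors in (b) add the sizes of the other four partitions. Cyclic symmetry gives the same bound for $Q_1$ and $Q_2$. ∎

## 4. The fermionic state of a web

### 4.1 Standard facts

Let $H$ be the space of series $\sum c_rv_r$, with $r\in\mathbb Z+\frac12$ bounded below. The Fock space has the orthonormal basis
$$|\lambda,s\rangle=v_{\lambda_1+s-1/2}\wedge v_{\lambda_2+s-3/2}\wedge\cdots,$$
and we allow infinite linear combinations. Let $\psi(w)$ be wedging with $w\in H$, let $\psi_r=\psi(v_r)$, and let $\psi_r^*$ be its transpose. The operators
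$$J_0=\sum{:}\psi_r\psi_r^*{:},\qquad L=\sum r\,{:}\psi_r\psi_r^*{:},\qquad K=\sum(r^2+\tfrac1{12})\,{:}\psi_r\psi_r^*{:}$$
have eigenvalues $s$, $|\lambda|+s^2/2$ and $\kappa(\lambda)+2s|\lambda|+s^3/3$ on $|\lambda,s\rangle$.

Put $R|\lambda,s\rangle=|\lambda,s+1\rangle$. The involution $\omega|\lambda,s\rangle=(-1)^{|\lambda|}|\lambda',-s\rangle$ exchanges $\psi_r$ and $\psi^*_{-r}$. Define
$$T_{m,k}v_r=(-1)^kq^{k(r-m/2)}v_{r-m},$$
$$E_{m,k}=(-1)^k\Big(\sum_rq^{k(r-m/2)}{:}\psi_{r-m}\psi^*_r{:}+\frac{\delta_{m,0}}{q^{k/2}-q^{-k/2}}\Big)\qquad((m,k)\ne(0,0)).$$
Up to sign, the $E_{m,k}$ are the operators of [OP], and $E_{m,0}=J_m$. With $d=mk'-m'k$,
$$T_{m,k}T_{m',k'}=q^{d/2}T_{m+m',k+k'},\qquad [E_{m,k},\psi(w)]=\psi(T_{m,k}w),$$
$$[E_{m,k},E_{m',k'}]=(q^{d/2}-q^{-d/2})E_{m+m',k+k'}\quad\text{if }d\neq0.\tag{9}$$
Directly from the definition,
$$E_{m,k}^{\mathsf T}=E_{-m,k},\qquad\omega E_{m,k}\omega=-E_{m,-k},\qquad q^{-fK/2}E_{m,k}\,q^{fK/2}=(-1)^{fm}E_{m,k+fm}.\tag{10}$$

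For several copies of $H$ we use the graded tensor product of Fock spaces, in which $\psi$, $\psi^*$ and $R$ are odd. A *mode* is a copy together with an index $r$; it is positive or negative according to the sign of $r$. A vector is *Gaussian* if it has the form
$$\Phi=c\,\exp\Big(\sum_{i>0>j}g_{ij}\psi_i\psi_j^*\Big)|0\rangle,\qquad c\text{ invertible},$$
where $i,j$ run over modes. Over a field, let $W=\{w:\psi(w)\Phi=0\}$ be its *annihilator*. We use three standard facts about the Sato Grassmannian [MJD].

**(G1)** $W$ has the basis $v_j+\sum_{i>0}g_{ij}v_i$, $j<0$. Every subspace that projects isomorphically onto the span of the negative modes arises in this way. A vector of total charge zero killed by $\psi(W)$ is a multiple of $\Phi$.

**(G2)** If $S$ is a basis vector of total charge $-1$, then $w_S=\sum_i(\psi_iS,\Phi)\,v_i$ lies in $W$. This follows from $\psi_i^*\Phi=\sum_jg_{ij}\psi_j^*\Phi$ for $i>0$.

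**(G3)** For integers $N_a\ge0$, let $W(N)\subset W$ consist of the vectors involving only modes $r>-N_a$ in each copy $a$. It has dimension $\sum N_a$. The coefficients of $\Phi/c$ at states in which all lower modes are occupied are the Plücker coordinates of the basis of $W(N)$ from (G1). In particular, for a basis vector $S$ of total charge $-2$ and any modes $i_1,\dots,i_4$,
$$P_{12}P_{34}-P_{13}P_{24}+P_{14}P_{23}=0,\qquad P_{xy}=(\psi_{i_x}\psi_{i_y}S,\Phi).\tag{11}$$

### 4.2 One vertex

Take three copies of $H$, indexed anticlockwise mod 3. For $m\in\mathbb Z^3$ with zero sum, put
$$T_m=\bigoplus_iT_{m_i,m_{i-1}},\qquad E_m=\sum_iE^{(i)}_{m_i,m_{i-1}}.$$
The number $m_im'_{i-1}-m'_im_{i-1}$ does not depend on $i$, so these operators again obey (9).

The Gaussian form of the vertex and its quantum torus symmetry are known [ADKMV, WYZ1, NT]. We need both on all charge sectors at once, so we include a proof.

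**Lemma 5.** There is a Gaussian vector $V$ over $\mathbb K$ such that:

1. $E_mV=0$ for all $m\ne0$;
2. its coefficients in the charge sector $(0,0,0)$ are $C_{\lambda\mu\nu}$;
3. $V$ is an eigenvector of $U=R_1R_2^{-1}(-1)^{J_0^{(2)}}q^{L^{(3)}-L^{(2)}+J_0^{(2)}/2}$ and of its two cyclic rotations.

*Proof.* The operator $q^{1/2}+T_{(1,-1,0)}+T_{(1,0,-1)}$ sends $v_r$, in the three copies respectively, to
$$(1-q^{1/2-r})v_{r-1}+q^{1/2}v_r,\qquad(q^{1/2}-q^r)v_r-q^{r+1/2}v_{r+1},\qquad(q^{1/2}-q^{-r})v_r+v_{r+1}.$$
Solving recursively gives a vector $w$ in its kernel whose three components have lowest modes $\frac12,\frac12,-\frac12$.

For $d\in\mathbb Z^3$ with sum 1, put $w_d=T_{d-(0,0,1)}w$. Its lowest modes are $\frac12-d_i$. By (9), $w_d$ is a linear combination of $w_{d+(1,-1,0)}$ and $w_{d+(1,0,-1)}$. Hence, for $N\ge1$, the span of the $w_d$ with all $d_i\le N$ is spanned by the $3N$ of them with $d_1=N$.

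This span contains the $3N$ vectors for which $d$ is a cyclic rotation of $(k,1-k,0)$, $1\le k\le N$. Their negative parts form a triangular basis for the negative modes above $-N$. So the span $W$ of all $w_d$ projects isomorphically onto the negative modes. It is stable under every $T_m$. Let $V$ be the corresponding Gaussian vector with $c=1$.

By (9), $\psi(W)$ kills $E_mV$. So $V$ is an eigenvector of each $E_m$, by (G1). Each $E_m$ is a multiple of a commutator of two others, so the eigenvalues vanish. This proves 1.

Conjugation by $U$ sends $\psi_r$ in the three copies to $-\psi_{r+1}$, $q^{1/2-r}\psi_{r-1}$ and $q^r\psi_r$. That is, $U\psi(w)U^{-1}=-\psi(T_{(-1,1,0)}w)$. Now (G1) gives 3, and the rotations are treated in the same way.

For 2, write the coefficients of $V$ as $V_{\lambda\mu\nu}=q^{\kappa(\mu)/2}\langle\lambda'|M_\nu|\mu\rangle$. The eigenvalue $x_k(\nu)$ of $(-1)^kE_{0,-k}$ on $|\nu,0\rangle$ is $p_k[X_\nu]$ for $k>0$ and $-p_{-k}[X_{\nu'}]$ for $k<0$. By (10), the equation $E_{(k,-k,0)}V=0$ becomes
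$$[J_k,M_\nu]=x_k(\nu)M_\nu\qquad(k\neq0).$$
These relations determine $M_\nu$ from its vacuum entry, and $G_\nu$ satisfies them. Thus
$$V_{\lambda\mu\nu}=V_{\emptyset\emptyset\nu}\,q^{\kappa(\mu)/2}S_{\lambda',\mu}[X_\nu,X_{\nu'}].$$
In particular $V_{\lambda\emptyset\emptyset}=\sigma_{\lambda'}$. The equations in 1 are cyclically invariant, so the same argument gives $V_{\emptyset\emptyset\nu}=\sigma_{\nu'}$. ∎

### 4.3 Gluing

Give each half-edge of the web a Fock space. Order the factors so that each pair $h,\bar h$ is adjacent and the legs $1,\dots,n$ come last. Let $\mathbf V$ be the product of the vectors $V$ over all vertices. Write $\|s\|^2=\sum s_a^2$.

**Lemma 6.** There is a $\mathbb K^\times$-valued character $\chi$ of the group of flows with the following property. For each flow $j$ with boundary $s$, the coefficient of $\bigotimes_h|\alpha_h,j_h\rangle$ in $\mathbf V$ is
$$\chi(j)\,(-1)^{\|s\|^2/2}\,q^{-\sum_hj_{h^-}(|\alpha_h|+j_h^2/6)}\prod_{\text{vertices}}C_{\alpha_{h_1}\alpha_{h_2}\alpha_{h_3}}.\tag{12}$$

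*Proof.* The two sides of a half-edge lie in different faces. Otherwise it would cut off a part with no legs, and summing the vertex relations there would give $u_h=0$.

For a face $F$, let $\partial F$ be the flow equal to $1$ on half-edges with $F$ on their left and $-1$ on those with $F$ on their right, looking outwards from the vertex. Omit the face between legs $n$ and $1$. By planar duality, the remaining $\partial F$ form a basis of the flows.

At each corner of $F$, label the half-edges $1,2,3$ anticlockwise, with the corner between 1 and 2. Let $U_F$ be the product of the corresponding operators $U$. It is invertible, shifts $j$ by $\partial F$, and has $\mathbf V$ as an eigenvector. So the coefficient at $j+\partial F$ is obtained from that at $j$ by multiplying by a constant, a sign, and
$$\prod_{\text{corners}}q^{|\alpha_3|-|\alpha_2|+(j_3^2-j_2^2+j_2)/2}.\tag{13}$$

First compare powers of $q$. Under $(j_1,j_2,j_3)\mapsto(j_1+1,j_2-1,j_3)$, with $j_1+j_2+j_3=0$, the contribution of this vertex to the exponent in (12) changes by
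$$|\alpha_3|-|\alpha_2|+\tfrac12(j_3^2-j_2^2+j_2)-\tfrac16.$$
This agrees with (13) up to a constant.

Next compare signs. Up to a constant sign, the product of the operators $R_1R_2^{-1}(-1)^{J_0^{(2)}}$ over the corners regroups into factors of two kinds.

* Each edge of $F$ gives $R_hR_{\bar h}^{-1}(-1)^{J_0^{(\bar h)}}$, where $F$ is on the left of $h$. The two tensor factors are adjacent, so $R_hR_{\bar h}^{-1}$ contributes $(-1)^{j_h}$ up to a constant. This cancels $(-1)^{j_{\bar h}}$.
* If $F$ lies between legs $a$ and $a+1$, there is also $R_aR_{a+1}^{-1}(-1)^{J_0^{(a+1)}}$. It contributes $(-1)^{s_a+s_{a+1}}$, while $\|s\|^2/2$ changes by $s_a-s_{a+1}+1$.

So the true coefficients, and (12) without $\chi$, obey the same recursions up to constants depending only on $F$. They agree at $j=0$ by Lemma 5. The constants define $\chi$. ∎

**Proposition 7.** The vector
$$\Phi=\sum_{s\in\Lambda}\sum_{\boldsymbol\lambda}(-1)^{\|s\|^2/2}\,\tau_{\boldsymbol\lambda}(s)\bigotimes_a|\lambda^a,s_a\rangle$$
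is Gaussian. Let $W$ be its annihilator over the fraction field of $\mathcal R$. For each $p\in\mathbb Z^2$ there are Laurent monomials $\pi_a(p)$ in the $Q_e$ such that $W$ is stable under
$$\mathbf T_p=\bigoplus_a\pi_a(p)\,T_{p\wedge u_a,\;p\wedge u_{a^-}}.$$

*Proof.* The flows form a direct summand of $\mathbb Z^{\text{edges}\,\cup\,\text{legs}}$, so we can write $\chi(j)=\prod_e\chi_e^{j_e}\prod_a\chi_a^{s_a}$. On the two factors $h,\bar h$ of an edge $e$, define a functional by
$$\mathcal B_e\big(|\alpha,j\rangle\otimes|\alpha',-j\rangle\big)=(z_e/\chi_e)^j\,\hat Q_e^{|\alpha|+j^2/2}\,q^{-f_e(\kappa(\alpha)/2+j|\alpha|+j^3/6)},$$
and by zero on the other basis vectors. Apply all the $\mathcal B_e$ to $\mathbf V$, and rescale leg $a$ by $\chi_a^{-J_0}$. By (12) and (3), the result is $\Phi$. The rescaling preserves Gaussian vectors and commutes with every $E_{m,k}$.

For $x$ of charge $j$ we can write
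$$\mathcal B_e(x\otimes y)=(-1)^{j(j-1)/2}(Dx,\omega y),\qquad D=(z_e/\chi_e)^{J_0}(-1)^{L-J_0/2}\hat Q_e^L\,q^{-f_eK/2}.\tag{14}$$

*The vector $\Phi$ is Gaussian* (compare [DZ]). Regard the Fock space as an exterior algebra on the variables $\psi_i$ ($i>0$) and $\psi_i^*$ ($i<0$). The functional $\mathcal B_e$ is supported on products of the pairs
$$\psi_r^{(h)}\psi_{-r}^{*(\bar h)}\quad(r>0),\qquad\psi_r^{*(h)}\psi_{-r}^{(\bar h)}\quad(r<0).$$
Adding a pair to $x\otimes y$ produces the tensor sign $(-1)^j$. Up to a constant, this cancels the change of $(-1)^{j(j-1)/2}$ in (14). The operator $D$ weights each mode separately. So $\mathcal B_e$ is multiplicative on distinct pairs, and the weight of the $r$-th pair is divisible by $Q_e^{|r|}$.

Thus $\mathcal B_e$ is a convergent composition of contractions of single pairs $\theta=\psi_i$, $\eta=\psi^*_{i'}$. Each sends $1\mapsto1$, $\theta\mapsto0$, $\eta\mapsto0$ and $\theta\eta\mapsto b$, with $b$ of positive degree. Write the exponent of a Gaussian vector as $\Theta+g\theta\eta+\theta\xi+\zeta\eta$, where $\Theta,\xi,\zeta$ do not involve $\theta,\eta$. The contraction of its exponential is
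$$(1+bg-b\zeta\xi)\,e^{\Theta}=(1+bg)\exp\Big(\Theta-\frac{b\,\zeta\xi}{1+bg}\Big),$$
which is again Gaussian.

*Stability of $W$.* Let $p\ne0$, and put $m_h=p\wedge u_h$ and $k_h=p\wedge u_{h^-}$. Then $m_{\bar h}=-m_h$ and $k_{\bar h}=-k_h-f_em_h$. By (10), $DE_{m,k}D^{-1}=Q_e^{-m}E_{m,k+f_em}$. Then (10) and (14) give
$$\mathcal B_e\circ\Big(E^{(h)}_{m_h,k_h}+Q_e^{-m_h}E^{(\bar h)}_{m_{\bar h},k_{\bar h}}\Big)=0.$$
By the relations among Kähler parameters, we can attach a monomial $\pi_v$ to each vertex so that crossing from $h$ to $\bar h$ multiplies it by $Q_e^{-m_h}$. Sum the identities $E_mV=0$ over the vertices with these weights and apply the $\mathcal B_e$. The edge terms cancel, leaving
$$\sum_a\pi_a\,E^{(a)}_{m_a,k_a}\Phi=0,$$
where $\pi_a$ is the monomial at the vertex of leg $a$. The commutator of this operator with $\psi(w)$ is $\psi(\mathbf T_pw)$. Hence $\mathbf T_pW\subset W$. For $p=0$ take $\mathbf T_0=1$. ∎

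## 5. Proofs of Theorems 2–4

Write $|t\rangle=\bigotimes_a|\emptyset,t_a\rangle$. Definition (3) does not depend on which leg is numbered first, so we may renumber the legs cyclically.

### Proof of Theorem 2

Let $\sum t_a=-1$. By (G2), applied to $S=|t\rangle$, the space $W$ contains
$$w_t=\sum_b\sum_{k\ge0}(-1)^{t_1+\dots+t_b}\,\tau^b_k(t+\mathbf e_b)\,v^{(b)}_{t_b+k+1/2}.\tag{15}$$
Here $(-1)^{t_1+\dots+t_{b-1}}$ is the tensor sign. The factor $(-1)^{t_b}$ comes from $(-1)^{\|t+\mathbf e_b\|^2/2}$ after dropping an overall sign.

(a) Take $t=-k\mathbf e_a+(k-1)\mathbf e_{a+1}$ with $1\le k\le N_a$. Then $w_t$ has negative modes only on leg $a$, and the lowest is $\frac12-k$. Normalize that coefficient to 1. The resulting vectors differ from the basis of $W(N)$ in (G1) by a unitriangular transformation. By (G3), $\tau_{\boldsymbol\lambda}(0)/\tau(0)$ is their minor at the modes $\lambda^b_i-i+\frac12$. By (15), this minor is $\det M$.

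(b) First, $w_t$ spans the space of $w\in W$ that involve only modes $r>t_b$ on each leg $b$. To see this, subtract a multiple of $w_t$ so that $w$ involves only modes unoccupied in $|s\rangle$, where $s=t+\mathbf e_a$. For each such mode $i$, the coefficient of $\psi_i|s\rangle$ in $\psi(w)\Phi=0$ is $\pm w_i\tau(s)$. Hence $w=0$.

It follows that $\mathbf T_pw_t$ is a nonzero multiple of $w_{t-m(p)}$. For $p=u_a$, the operator $\mathbf T_p$ acts on leg $a$ as a constant times $v_r\mapsto q^{-r}v_r$. So $y^a_k(s-m(u_a))=q^{-k}y^a_k(s)$, which is (4).

For (5), renumber so that $a=1$, and suppose $b<c$. Put $t=s-\mathbf e_1-\mathbf e_b$. Apply (11) to $S=|t\rangle$ and the modes
$$(1,\,t_1+k+\tfrac12),\quad(1,\,t_1+\tfrac12),\quad(b,\,t_b+\tfrac12),\quad(c,\,t_c+\tfrac12).$$
The tensor signs are the same in all three products. The signs $(-1)^{\|s\|^2/2}$ give the first product an extra minus sign. Therefore
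$$\begin{aligned}\tau^1_k(t+\mathbf e_1+\mathbf e_c)\,\tau(t+\mathbf e_1+\mathbf e_b)&-\tau^1_k(t+\mathbf e_1+\mathbf e_b)\,\tau(t+\mathbf e_1+\mathbf e_c)\\&=\tau^1_{k-1}(t+2\mathbf e_1)\,\tau(t+\mathbf e_b+\mathbf e_c).\end{aligned}$$
Dividing by $\tau(t+\mathbf e_1+\mathbf e_b)\,\tau(t+\mathbf e_1+\mathbf e_c)$ gives (5). Exchanging $b$ and $c$ changes only the sign of the left side, which covers the other order. ∎

### Proof of Theorem 3

The polygon $\Delta$ is nondegenerate. Indeed, suppose all legs were parallel to $u$, and place the vertices in the plane using the edge lengths. A vertex whose position $x$ maximizes $x\wedge u$ has a half-edge with $u_h\wedge u>0$. This half-edge is not a leg, which contradicts maximality.

Let $S$ be the basis vector with $|\emptyset,-1\rangle$ on leg $a$ and $|\lambda^b,0\rangle$ on each other leg. By (G2), $w_S\in W(d)$, where $d_a=1$ and $d_b=\operatorname{length}(\lambda^b)$ for $b\neq a$. Under the identification $v_{k-1/2}=x^k$, the $a$-component of $w_S$ is $\Psi(x)$.

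Put $\rho_b=\max_{p\in\Delta}p\wedge u_b\ge0$. This maximum is attained on the side with direction $u_b$, so $\sum_b\rho_b=2|\Delta|$. By Proposition 7, for all $p\in N\Delta\cap\mathbb Z^2$ the vector $\mathbf T_pw_S$ lies in $W(d+N\rho)$. That space has dimension
$$1+\sum_{b\ne a}\operatorname{length}(\lambda^b)+2N|\Delta|.$$
By Pick's theorem there are $N^2|\Delta|+Nn/2+1$ such points $p$. By hypothesis this exceeds the dimension, so the vectors $\mathbf T_pw_S$ are linearly dependent.

The $a$-component of $\mathbf T_pw_S$ is a nonzero constant times $x^{-p\wedge u_a}\Psi(q^{p\wedge u_{a^-}}x)$. Taking the $a$-component of a linear relation and clearing denominators proves the equation.

For columns, apply the particle–hole involution to all legs. It preserves Gaussian vectors, sends $|\lambda,0\rangle$ to $(-1)^{|\lambda|}|\lambda',0\rangle$, and sends $E_{m,k}$ to $-E_{m,-k}$. Repeat the argument and replace $x$ by $-x$. ∎

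### Proof of Theorem 4

(a) Apply (11) to $S=|t\rangle$ and the lowest unoccupied modes on legs $a,b,c,d$. The tensor signs and the signs $(-1)^{\|s\|^2/2}$ are the same in all three products. This gives (6).

(b) On a tree, each $s\in\Lambda$ is the boundary of a unique flow $j(s)$, and $j_e(s)$ is $\pm$ the sum of the $s_i$ on one side of $e$.

Let $a,b,c,d$ be legs in cyclic order such that the paths $ab$ and $cd$ have no common vertex. Let $\Pi$ be the nonempty path joining those two paths. The three products in (6) carry the same powers of $z_e$ and $\hat Q_e$, except that $\tau_{ab}\tau_{cd}$ has one extra $\hat Q_e$ for each $e\in\Pi$. Write $Z_{ab}$ for the closed partition function evaluated at $q^{\ell_e(j(t+\mathbf e_a+\mathbf e_b))}Q_e$. Then (6) becomes
$$Z_{ac}Z_{bd}-Z_{ad}Z_{bc}=q^{\,r}\prod_{e\in\Pi}\hat Q_e\cdot Z_{ab}Z_{cd},\tag{16}$$
with $r$ determined by $\varphi$. The two products on the left carry the same power of $q$, as one sees from the constant term of the identity proved in (a).

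Suppose two solutions differ. Let $Q^\beta$, $\beta\ne0$, be a monomial of least total degree at which they differ. Write the linear function $\delta(s)=\sum_e\beta_e\ell_e(j(s))$ on $\Lambda$ as $\sum_a\delta_as_a$ with integers $\delta_a$. Comparing coefficients of $Q^\beta$ in (16) for the two solutions gives
$$(q^{\delta_a}-q^{\delta_b})(q^{\delta_c}-q^{\delta_d})=0.$$
Disjoint paths in a planar tree can always be labelled in this cyclic order. So any two paths that join legs with different values of $\delta_a$ must meet.

By the Helly property for subtrees of a tree, all such paths pass through one vertex $v$. Hence $\delta_a$ is constant on each of the three branches at $v$, and $\delta(s)$ depends only on the values of the flow at $v$. The flows $j_h=p\wedge u_h$ realize all possible values at $v$, and they have $\ell_e=0$ for every edge. Therefore $\delta=0$.

On the other hand, a flow with all $\ell_e=0$ is determined by its values at one vertex. So the map $s\mapsto(\ell_e(j(s)))_e$ has a kernel of rank 2. The lattice $\Lambda$ has rank $n-1$ and the tree has $n-3$ edges, so this map is surjective over $\mathbb Q$. Thus $\delta=0$ forces $\beta=0$, a contradiction. ∎

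The proof is effective. For each $\beta\ne0$, some equation (16) expresses the coefficient of $Q^\beta$ through coefficients of lower degree. Together with Theorem 2, this computes all closed and open amplitudes of every tree-like web.
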